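\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Fbar}{\overline{\mathbb F}_p}
\newcommand{\MM}{\mathcal M}
\newcommand{\EE}{\mathcal E}
\newcommand{\Sx}{\mathcal S}
\newcommand{\Qu}{\mathcal Q}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title[Polarized $K3$ surfaces]{Dynkin diagrams on polarized $K3$ surfaces in positive characteristic}
\author{Claude}
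\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that equisingular families of normal $K3$ surfaces of degree $d$ have the same connected components in characteristic $p$ as over $\C$, whenever $p>19$ and $p$ does not divide $d$. We also show that Yang's list of singularities of sextic curves is valid in odd characteristic $p$ exactly when $p\ge 19$, and that his list for quartic surfaces is valid exactly when $p\ge 23$. This answers a question of Shimada and Zhang.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $p$ is an odd prime and varieties are defined over algebraically closed fields. A \emph{normal $K3$ surface of degree $d$} is a pair $(Y,H)$, where $Y$ is a surface with rational double points whose minimal resolution $X$ is a $K3$ surface, and $H$ is an ample line bundle with $H^2=d$. The exceptional curves of $X\to Y$ form a sum of diagrams $A_l$, $D_m$, $E_n$, the \emph{Dynkin type} of $Y$. Their number is the \emph{total Milnor number}.

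A quartic surface in $\P^3$ is \emph{simple} if its singularities are rational double points. A sextic curve in $\P^2$ is \emph{simple} if the double plane branched along it has this property. Let $\Sx_p$ and $\Qu_p$ be the sets of Dynkin types of simple sextics and of simple quartics in characteristic $p$. The corresponding sets $\Sx_0$ and $\Qu_0$ over $\C$ were determined by Yang~\cite{Y1,Y2}, following the method of Urabe~\cite{U}. The connected components of the complex equisingular families are studied in~\cite{AD,D,GA}.

Over $\C$ the total Milnor number is at most $19$, while supersingular $K3$ surfaces allow the values $20$ and $21$. Shimada and Zhang~\cite{SZ}, using also a theorem of Goto~\cite{G}, showed that these two values do not occur if $p>19$ and $p\nmid d$. They asked what becomes of Yang's classification when $p>19$. Our first result answers this question and finds the exact range of validity of both lists.

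\begin{theorem}\label{thm:Yang}
Let $p$ be an odd prime.
\begin{itemize}
\item[(1)] We have $\Sx_p=\Sx_0$ if and only if $p\ge 19$. For every $p\le 17$ there is a simple sextic of total Milnor number $\ge 20$.
\item[(2)] We have $\Qu_p=\Qu_0$ if and only if $p\ge 23$. For $p=3,5,7,11,13,19$ there is a simple quartic of total Milnor number $\ge 20$. The set $\Qu_{17}$ is obtained from $\Qu_0$ by deleting exactly one element, namely $A_{16}+A_2+A_1$.
\end{itemize}
\end{theorem}

For $p>19$ the agreement extends to all degrees and to the deformation classification. In Section~\ref{sec:types} we attach to $(Y,H)$ a \emph{lattice type} $N$. It determines the Dynkin type, and it determines whether $(Y,H)$ comes from a sextic or a quartic. Surfaces of lattice type $N$ are parametrized by a stack $\EE_N$ over the ring $W:=W(\Fbar)$ of Witt vectors.

\begin{theorem}\label{thm:main}
Suppose that $p>19$ and $p\nmid d$, and let $N$ be a lattice type of degree $d$. Then $\EE_N$ is smooth over $W$, and both fibres of each of its connected components are non-empty and geometrically connected. Thus the same lattice types of degree $d$ occur in characteristics $0$ and $p$, and the connected components of their equisingular families correspond bijectively.
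\end{theorem}

For a fixed $d$, spreading out gives such a statement away from an unspecified finite set of primes. The point of Theorem~\ref{thm:main} is the bound $19$, which is independent of $d$ and, by Theorem~\ref{thm:Yang}~(2), optimal. The surfaces of total Milnor number $20$ in~\cite{SZ} show that the condition $p\nmid d$ is also needed.

The following consequence is an analogue of Beckmann's theorem on three-point covers of the line~\cite{B}.

\begin{corollary}\label{cor:field}
The field of moduli of a complex normal $K3$ surface of degree $d$ and total Milnor number $19$ is unramified at every prime $p>19$ with $p\nmid d$.
\end{corollary}

The known results on complements of complex sextics also carry over.

\begin{corollary}\label{cor:pi}
Let $C$ be a simple sextic over $\Fbar$ with $p>19$, and let $C'$ be a complex sextic in the corresponding connected family. Then the \'etale fundamental groups of $\P^2\setminus C$ and $\P^2\setminus C'$ have isomorphic maximal prime-to-$p$ quotients.
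\end{corollary}

The closest earlier result is that of Shimada~\cite{S}, who determined the Dynkin types on supersingular $K3$ surfaces for $p>19$, without prescribing a polarization. Lieblich and Maulik~\cite{LiM} proved that a $K3$ surface of finite height lifts together with its Picard group. We need to lift supersingular surfaces as well, and to go in the opposite direction. For the latter we reduce a complex $K3$ surface of Picard number $20$ modulo $p$. Any new singularities of the reduction can be deformed away, unless they complete a diagram of rank $\ge 20$. Such diagrams are then analyzed by the method of~\cite{SZ}. The connectedness of the special fibres in Theorem~\ref{thm:main} rests on work of Madapusi Pera~\cite{MP1,MP2}, which is not needed for Theorem~\ref{thm:Yang}. We use no computer calculation.

We do not treat $p=2$, and we do not enumerate $\Sx_p$ and $\Qu_p$ for the remaining small primes. Nor do we settle the principal open problem on supersingular $K3$ surfaces, their unirationality, which Zou~\cite{Z} has proved for Artin invariant at most $9$.

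Section~\ref{sec:types} contains the lattice theory, and Section~\ref{sec:def} the results on lifting and reduction. Theorem~\ref{thm:main} and its corollaries are proved in Section~\ref{sec:large}. Section~\ref{sec:border} deals with sextics in characteristic $19$ and quartics in characteristic $17$. The examples of Section~\ref{sec:examples} finish the proof of Theorem~\ref{thm:Yang}.

\section{Lattice types}\label{sec:types}
All lattices are even, and root lattices are negative definite. The discriminant group and form of a lattice $M$ are written $D_M$ and $q_M$; see~\cite{N}. We write $p\,\|\,n$ if $p\mid n$ and $p^2\nmid n$.

Let $M$ be a lattice of signature $(1,\mu)$, and let $h\in M$ satisfy $h^2=d>0$. By a \emph{root} we mean a vector $r\in M$ with $r^2=-2$ and $rh=0$. When $d=4$, a \emph{long vector} is a vector $\delta\in M$ with
$$
\delta^2=-4,\qquad \delta h=0,\qquad \delta\equiv h \bmod 2M.
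$$
When $d\ne4$ there are, by convention, no long vectors. Let $\Phi(M)$ be the finite set of roots and long vectors. If $M'\subset M$ is primitive and contains $h$, then $\Phi(M')=\Phi(M)\cap M'$.

\begin{definition}
A pair $(N,h)$ as above, with $\mu\le 21$, is a \emph{lattice type} of degree $d$ if $h$ and $\Phi(N)$ span $N\otimes\Q$. We put $\mu(N):=\rank N-1$. The lattice type of $(Y,H)$ is the primitive closure in $\NS(X)$ of the span of $h$ and $\Phi(\NS(X))$, where $h$ is the pull-back of $H$.
\end{definition}

Normal $K3$ surfaces of degree $d$ correspond to $K3$ surfaces $X$ with a nef class $h$ of square $d$, and the Dynkin type is the type of the system of roots. The results of Saint-Donat~\cite{SD}, valid in characteristic $\ne2$, give the following criterion (compare~\cite{U}). For $d=2$ (resp.\ $d=4$), the pair $(X,h)$ comes from a simple sextic (resp.\ quartic) if and only if
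\begin{equation}\label{eq:SD}
\text{there is no $e\in\NS(X)$ with $e^2=0$ and $eh=d/2$.}
\end{equation}
For $d=4$ this also excludes $eh=1$, since $e$ may be doubled. Considering $h-2e$, we see that~\eqref{eq:SD} depends only on the lattice type $N$. For $d=2$ it says that no root is congruent to $h$ modulo $2N$, and for $d=4$ that there is no long vector.

\begin{lemma}\label{lem:disc}
Let $N$ be a lattice type of degree $d$. Then $\Phi(N)$ is a root system. Its components are of type $A$, $D$, $E$, except for at most one component of type $C_k$ $(k\ge1)$, which contains all long vectors and spans a lattice of discriminant $\pm4$. Suppose that $p\nmid d$.
\begin{itemize}
\item[(1)] If $p>19$, then $p\nmid\disc N$.
\item[(2)] If $p\ge13$, or if $p=11$ and $\mu(N)\le19$, then $p^2\nmid\disc N$. In this case $p\mid\disc N$ only if $\Phi(N)$ has a component $A_{p-1}$.
\end{itemize}
\end{lemma}

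\begin{proof}
The reflection in a root preserves $(N,h)$, and hence $\Phi(N)$. A long vector $\delta$ has even product with every vector of $N\cap h^\perp$, so the reflection in $\delta$ permutes the roots. If $\delta=h-2e$ and $\delta'=h-2e'$ are long, then $\delta\delta'=4(ee'-1)$. Hence either $\delta'=\pm\delta$, or $\delta\delta'=0$ and $(\delta\pm\delta')/2$ are roots. So $\Phi(N)$ is a root system whose long vectors lie in one component and are orthogonal unless proportional. That component is of type $C_k$.

The integer $\disc N$ divides $d\cdot\disc(\Z\Phi(N))$. A prime $p\ge5$ divides the discriminant of a component only if this component is $A_n$ with $p\mid n+1$. Since $\mu(N)\le21$, assertions (1) and (2) follow.
\end{proof}

A $K3$ surface of Picard number $\ge21$ in characteristic $p$ is supersingular. Its N\'eron--Severi lattice has rank $22$ and discriminant group $(\Z/p\Z)^{2\sigma}$ with $\sigma\ge1$~\cite{A,RS}. The first part of the next lemma is the observation underlying~\cite{SZ}.

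\begin{lemma}\label{lem:large}
Let $X$ be a $K3$ surface in characteristic $p$, and let $N\subset\NS(X)$ be a non-degenerate primitive sublattice with orthogonal complement $K$.
\begin{itemize}
\item[(1)] If $\rank N\ge21$, then $p\mid\disc N$.
\item[(2)] Suppose that $\rank N\ge20$ and $p\,\|\disc N$. Then $X$ is supersingular with $\sigma=1$, $\rank N\le21$, and $p\,\|\disc K$. The lattice $\NS(X)$ is obtained from $N\oplus K$ by gluing along an anti-isometry between the prime-to-$p$ parts of $D_N$ and $D_K$.
\end{itemize}
\end{lemma}

\begin{proof}
We first check that $X$ is supersingular in (2). Otherwise $X$ has Picard number $20$ and height $1$. Then $\NS(X)\otimes\Z_p$ is a saturated submodule of full rank in the unimodular lattice $H^2(X,\Z_p(1))$; see~\cite{De}. Hence $\disc N$ has even $p$-adic valuation, a contradiction. (Here we use that infinite height implies Picard number $22$; for elliptic $K3$ surfaces, which is our case, this is in~\cite{A}.)

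Let $U$ be a unimodular sublattice of $N\otimes\Z_p$ of maximal rank, and write $\NS(X)\otimes\Z_p=U\oplus V$. Then $\rank V\ge2\sigma\ge2$, which proves (1).

In (2) we have $N\otimes\Z_p=U\oplus\Z_px$ with $x\in V$ and $x^2\in p\Z_p^\times$. Thus $2\le\rank V\le3$, so that $\rank N\le21$ and $\sigma=1$. The form on $V/pV$ has rank at most $1$, so its isotropic vectors lie in its radical. Therefore $x\cdot V\subset p\Z_p$, and $\Z_px$ is an orthogonal summand of $V$. It follows that $\NS(X)\otimes\Z_p=(N\oplus K)\otimes\Z_p$ and $p\,\|\disc K$. The last assertion holds because $\NS(X)$ is unimodular at all other primes.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $(N,h)$ be a lattice type and $K$ a negative definite lattice of rank $22-\rank N$, with $p\,\|\disc N$ and $p\,\|\disc K$. Let $\Lambda$ be obtained from $N\oplus K$ by gluing along an anti-isometry between the prime-to-$p$ parts of $D_N$ and $D_K$. Then $\Lambda\cong\NS(X)$ for a $K3$ surface $X$ in characteristic $p$, by an isometry which makes $h$ nef.
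\end{lemma}

\begin{proof}
The lattice $\Lambda$ is even of signature $(1,21)$, and $D_\Lambda\cong(\Z/p\Z)^2$. By~\cite{RS} it is the N\'eron--Severi lattice of a supersingular $K3$ surface. We make $h$ nef by a change of sign and reflections in $(-2)$-classes.
\end{proof}

Suppose that $\mu(N)=20$ and $|\disc N|=pm$ with $p\nmid m$. Then $K$ must be $\gen{-pm}$, and an anti-isometry as above exists if and only if
\begin{equation}\label{eq:gamma}
\text{the prime-to-$p$ part of $D_N$ has a generator $\gamma$ with $q_N(\gamma)=p/m \bmod 2\Z$.}
\end{equation}

\section{Lifting and reduction}\label{sec:def}
The following proposition adapts an argument of Ogus~\cite[\S2]{O}.

\begin{proposition}\label{prop:flat}
Let $X$ be a $K3$ surface over $\Fbar$, and let $N\subset\NS(X)$ be a sublattice of rank $\mu+1\le20$ with $p^2\nmid\disc N$. The deformation space of $(X,N)$ is flat over $W$ of relative dimension $19-\mu$. It is formally smooth if $p\nmid\disc N$.
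\end{proposition}

\begin{proof}
The deformation space of $X$ is formally smooth of relative dimension $20$. A line bundle imposes one equation, whose differential on the special fibre is the cup product with its class in $H^1(X,\Omega^1)$~\cite{De}. If the Gram matrix of some line bundles is invertible modulo $p$, then their classes are linearly independent. This settles the case $p\nmid\disc N$.

Let $p\,\|\disc N$. Choose a basis $L_0,\dots,L_\mu$ of $N$ such that the Gram matrix of $L_1,\dots,L_\mu$ is invertible modulo $p$. These $\mu$ line bundles cut out the formal spectrum of $B=W[[s_1,\dots,s_{20-\mu}]]$, and $L_0$ imposes an equation $f\in B$. We must show that $f\notin pB$.

Suppose that $f\in pB$. Then $N$ extends to the family over $B/pB$. Choose $L\in N\setminus pN$ with $L\cdot N\subset p\Z$. Since $N$ has no overlattice of index $p$, we have $L\notin p\NS(X)$. By~\cite[Corollary~1.4]{O}, the de Rham class $c$ of $L$ is non-zero at the closed point. It is horizontal and lies in the step $F^1$ of the Hodge filtration. Let $\omega$ generate $F^2$. Differentiating $\gen{c,\omega}=0$ gives $\gen{c,\nabla_{\partial/\partial s_i}\omega}=0$. By the Kodaira--Spencer isomorphism, the classes $\nabla_{\partial/\partial s_i}\omega$ and the classes of $L_1,\dots,L_\mu$ form a basis of $F^1/F^2$. As $c$ is orthogonal to all of them, it is a unit multiple of $\omega$. Then $\nabla c=0$ gives $\nabla_{\partial/\partial s_i}\omega\in F^2$ for all $i$. This is impossible, because $20-\mu\ge1$.
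\end{proof}

Let $(N,h)$ be a lattice type. Choose a system of positive roots, let $\rho$ be their sum, and put $a:=nh-\rho$, where $n>0$ and $n^2>3|\rho^2|$. Then $a^2>0$, and $ar>0$ for every positive root $r$. If $N\subset\NS(X)$ and $v\in\NS(X)$ satisfies $v^2=-2$ and $vh\ne0$, the Hodge index theorem gives
$$
(v\rho)^2\le|\rho^2|\,\bigl(2+(vh)^2/d\bigr)<n^2(vh)^2 .
$$
So $va$ and $vh$ have the same sign. In particular, $h$ is nef whenever $a$ is nef.

Let $\MM_N$ be the stack over $W$ of $K3$ surfaces $X$ with a primitive embedding $N\subset\NS(X)$ such that $a$ is nef. It is a Deligne--Mumford stack of finite type, in general not separated (see~\cite{MP1} for quasi-polarized $K3$ surfaces). Its completions are the deformation spaces above. The vectors of $\Phi(\NS(X))\setminus N$ are parametrized by a finite unramified morphism
$$
\mathcal Z\to\MM_N .
$$
Let $\MM_N^\circ$ be the complement of its image. On $\MM_N^\circ$ the class $a$ is ample and the lattice type is $N$. The stack $\EE_N$ of the introduction is the quotient of $\MM_N^\circ$ by the finite group of isometries of $N$ that fix $h$ and $a$.

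We use two results on reduction. A complex $K3$ surface of Picard number $20$ is defined over a number field~\cite{SI}, and it has potentially good reduction at every place of residue characteristic $\ge5$~\cite{M}. Moreover, a smooth model of a $K3$ surface can be changed by flops so that a given ample class specializes to a nef class~\cite[Proposition~4.5]{LM}. Models are allowed to be algebraic spaces.

\begin{proposition}\label{prop:compare}
Suppose that $p\ge11$ and $p\nmid d$. Let $N$ be a lattice type of degree $d$ with $\mu:=\mu(N)\le19$.
\begin{itemize}
\item[(1)] If $N$ occurs in characteristic $p$, then it occurs over $\C$.
\item[(2)] Every connected component of $\MM_N$ that meets the generic fibre of $\MM_N^\circ$ has a non-empty special fibre.
\item[(3)] If $\mu\le18$, the special fibre of $\MM_N^\circ$ is dense in that of $\MM_N$.
\end{itemize}
\end{proposition}

\begin{proof}
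By Lemma~\ref{lem:disc} and Proposition~\ref{prop:flat}, the stack $\MM_N$ is flat over $W$ of pure relative dimension $19-\mu$. Its open substack $\MM_N^\circ$ is also flat, which gives (1).

By the local Torelli theorem, surfaces of Picard number $20$ are dense in the complex fibre of $\MM_N^\circ$. Choose one on the given component. After a finite extension of $W$, it has a smooth model on whose special fibre $X_0$ the class $a$ is nef. The cokernel of the specialization map of N\'eron--Severi groups has no torsion prime to $p$, and $p^2\nmid\disc N$. Hence $N$ is primitive in $\NS(X_0)$, and (2) follows.

At a point $(X,v)$ of the special fibre of $\mathcal Z$, put $N':=N+\Z v$ if $v$ is a root, and $N':=N+\Z(h-v)/2$ if $v$ is long. Then $N'$ is a lattice type with $\mu(N')=\mu+1\le19$, and the completion of $\mathcal Z$ is the deformation space of $(X,N')$. By Lemma~\ref{lem:disc} and Proposition~\ref{prop:flat}, the special fibre of $\mathcal Z$ has dimension $18-\mu$. This proves (3).
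\end{proof}

Parts (2) and (3) immediately give the following.

\begin{corollary}\label{cor:missing}
Suppose that $p\ge11$ and $p\nmid d$. Let $N$ be a lattice type of degree $d$ that occurs over $\C$ but not in characteristic $p$. Then $\mu(N)=19$, and $(N,h)$ embeds primitively in a lattice type $(N',h)$ with $\mu(N')\ge20$ that occurs in characteristic $p$.
\end{corollary}

\section{Characteristic greater than $19$}\label{sec:large}
Let $p>19$ and $p\nmid d$. By Lemmas~\ref{lem:disc}~(1) and~\ref{lem:large}~(1),
\begin{equation}\label{eq:no20}
\text{no lattice type of degree $d$ with $\mu\ge20$ occurs in characteristic $p$.}
\end{equation}
Proposition~\ref{prop:compare}~(1) and Corollary~\ref{cor:missing} now show that the same lattice types occur in characteristics $0$ and $p$. In particular, $\Sx_p=\Sx_0$ and $\Qu_p=\Qu_0$.

To compare connected components we need the following result. Its first assertion is the integral Torelli theorem of~\cite[\S5]{MP1}, formulated for lattice polarizations in~\cite[\S6]{Ac}. The second follows from~\cite[Corollary~4.1.11]{MP2}, applied to the finite \'etale cover given by the group $\mathrm{GSpin}$.

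\begin{theorem}[Madapusi Pera]\label{thm:MP}
Suppose that $p\nmid 2\disc N$, and add a neat level structure prime to $p$. The period map embeds each connected component of the locus in $\MM_N$ where $a$ is ample as an open subscheme of the smooth integral canonical model of an orthogonal Shimura variety. Each connected component of this model over $W$ has a connected special fibre.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\mu(N)\ge20$, then $\EE_N$ is empty by~\eqref{eq:no20}. Let $\mu(N)\le19$. By Lemma~\ref{lem:disc}~(1) and Proposition~\ref{prop:flat}, the stack $\MM_N$ is smooth over $W$, so its connected components are irreducible. The special fibre of $\MM_N^\circ$ is dense in that of $\MM_N$. For $\mu(N)\le18$ this is Proposition~\ref{prop:compare}~(3), and for $\mu(N)=19$ the two fibres are equal by~\eqref{eq:no20}.

Let $\mathcal C$ be a connected component of $\MM_N^\circ$. By this density and Proposition~\ref{prop:compare}~(2), its special fibre is non-empty. By smoothness $\mathcal C$ has a $W$-point, so its generic fibre is geometrically connected. By Theorem~\ref{thm:MP}, a connected finite \'etale cover of $\mathcal C$ has a special fibre that is open in a smooth connected variety. Hence the special fibre of $\mathcal C$ is connected. These properties pass to the quotient $\EE_N$.
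\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:field}]
Here $\EE_N$ has relative dimension $0$. By Theorem~\ref{thm:main}, the generic fibre of each component has a single geometric point up to isomorphism. So the isomorphism class of $(Y,H)$ is fixed by the absolute Galois group of $W[1/p]$. This holds for every embedding of $\overline\Q$ into an algebraic closure of $W[1/p]$. Thus every inertia group at $p$ acts trivially on the field of moduli.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pi}]
Lift the resolved double plane to a $W$-point $\mathcal X$ of $\MM_N^\circ$. The class $h$ defines a morphism $\mathcal X\to\P^2_W$. The covering involution $\iota$ of the generic fibre fixes the relatively ample class $a$, so it extends to $\mathcal X$ by the Matsusaka--Mumford theorem. Its fixed locus and the exceptional curves are smooth over $W$. Let $\mathcal D$ be their union. Distinct components of $\mathcal D$ meet transversally, and three of them meet only where $\iota$ interchanges two adjacent exceptional curves. The intersection of two such curves is a section contained in the fixed locus. After blowing up these sections, $\mathcal D$ becomes a relative normal crossing divisor.

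By~\cite[Expos\'e~XIII]{SGA}, the two geometric fibres of $\mathcal X\setminus\mathcal D$ have the same Galois covers of degree prime to $p$, compatibly with $\iota$. Since $\mathcal X\setminus\mathcal D$ is an \'etale double cover of the complement of the sextic and $p$ is odd, the assertion follows.
\end{proof}

\section{The characteristics $17$ and $19$}\label{sec:border}
Let $(d,p)$ be $(2,19)$ or $(4,17)$. Suppose that a lattice type $N'$ of degree $d$ with $\mu(N')\ge20$ occurs in characteristic $p$. By Lemmas~\ref{lem:disc} and~\ref{lem:large}, we have $\mu(N')=20$ and
$$
\Phi(N')=A_{p-1}+\Psi,\qquad N'=A_{p-1}\oplus N_1 ,
$$
where $\rank\Psi=21-p$ and $N_1$ is an overlattice of $\Z h\oplus\Z\Psi$. By~\eqref{eq:gamma}, the group $D_{N_1}$ is cyclic of some order $m$, with a generator $\gamma$ of square $p/m$.

\begin{proposition}\label{prop:19}
We have $\Sx_{19}=\Sx_0$.
\end{proposition}

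\begin{proof}
If $\Psi=A_2$, then $m=6$ and $q(2\gamma)=38/3$. This is not congruent to the value $-2/3$ taken on $D_{A_2}$. Hence $\Psi=2A_1$. Since $D_{N_1}$ is cyclic, $N_1$ is a proper overlattice of $\gen2\oplus2A_1$. It therefore contains $(h+r_0)/2$ for some root $r_0\in\Psi$, and $N'$ violates~\eqref{eq:SD}.

Thus every simple sextic has $\mu\le19$, and $\Sx_{19}\subset\Sx_0$ by Proposition~\ref{prop:compare}~(1). If the lattice type $N$ of a complex sextic is primitive in $N'$, then $r_0\notin N$. By Corollary~\ref{cor:missing}, the only Dynkin type that can be missing from $\Sx_{19}$ is $A_{18}+A_1$.

We construct this type directly. Let $N=\Z h\oplus A_{18}\oplus\Z r$ with $r^2=-2$, and let $K$ have a basis $g_1,g_2$ with
$$
g_1^2=-8,\qquad g_1g_2=-2,\qquad g_2^2=-10 .
$$
Both discriminants have absolute value $76$. We apply Lemma~\ref{lem:glue} with the glue vectors $(h+g_2)/2$ and $(r+g_1-g_2)/2$. The $K$-component of a vector orthogonal to $h$ lies in $K$ or in $(g_1-g_2)/2+K$. If it is non-zero, its square is at most $-7/2$. So all roots lie in $N$. The lattice type is therefore $N$, and it satisfies~\eqref{eq:SD}.
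\end{proof}

\begin{proposition}\label{prop:17}
The type $R:=A_{16}+A_2+A_1$ belongs to $\Qu_0$, and $\Qu_{17}=\Qu_0\setminus\{R\}$.
\end{proposition}

\begin{proof}
We first determine $\Psi$. The discriminant form of $\NS(X)$ is the sum of the $17$-parts of the forms of $A_{16}$ and $\gen{-17m}$. Modulo $\Z$ it is $(x^2-my^2)/17$. It is anisotropic, because there is no even unimodular lattice of signature $(1,21)$. So $m$ is not a square modulo $17$. Since $2$ is a square modulo $17$, the odd part of $\disc(\Z\Psi)$ is not a square. As $\Psi$ has rank $4$, it is one of
$$
A_4,\qquad A_2+2A_1,\qquad A_2+C_2,\qquad A_2+A_1+C_1 .
$$
In the first case $m=20$ and $q(5\gamma)=85/4\equiv5/4$. But the only elements of order $4$ are $\pm h/4$, which have square $1/4$. In the second and third cases $m=3m'$, where $m'$ is a power of $4$. Then $q(m'\gamma)=17m'/3\equiv2/3 \bmod\Z$, whereas $D_{A_2}$ gives $1/3\bmod\Z$. Hence $\Psi=A_2+A_1+C_1$.

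In particular $N'$ has a long vector. So every simple quartic has $\mu\le19$, and $\Qu_{17}\subset\Qu_0$. By Corollary~\ref{cor:missing}, only $R$ can be missing.

The lattice $N:=\gen4\oplus A_{16}\oplus A_2\oplus A_1$ has no proper even overlattice, so it is the lattice type of any quartic of Dynkin type $R$. Let $T=\gen6\oplus\gen{68}$, with basis $f_1,f_2$. The elements
$$
f_1/2+f_2/4,\qquad (f_1+f_2)/2,\qquad f_1/3,\qquad 2f_2/17
$$
are orthogonal generators of $D_T$, with squares $-1/4$, $1/2$, $2/3$, $16/17$ modulo $2\Z$. Thus $q_T\cong-q_N$. By~\cite{N} and the surjectivity of the period map, $N$ is the N\'eron--Severi lattice of a complex $K3$ surface. It has no long vector, so $R\in\Qu_0$.

Suppose that $R\in\Qu_{17}$. By Lemma~\ref{lem:large}~(2), the complement $K$ of $N$ is a binary lattice of discriminant $408$, and the forms of $K(-1)$ and $N$ are isomorphic away from $17$. By reduction theory, $K(-1)$ is one of
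$$
\gen2\oplus\gen{204},\qquad \gen6\oplus\gen{68},\qquad \gen{12}\oplus\gen{34},\qquad \gen4\oplus\gen{102}.
$$
In the first two, the elements of order $3$ of the discriminant group have square $2/3\bmod\Z$, instead of $1/3$. In the third, the elements of order $4$ have squares $3/4$ and $5/4$, and none has square $1/4$. So we are in the last case. Let $g$ generate the summand $\gen4$. The only elements of order $4$ and square $1/4$ are $\pm g/4$. Hence $(h\pm g)/4\in\NS(X)$ for a suitable sign, and twice this vector violates~\eqref{eq:SD}. This is a contradiction.
\end{proof}

\section{Examples}\label{sec:examples}
It remains to construct the sextics and quartics of total Milnor number $\ge20$ in Theorem~\ref{thm:Yang}. Let $[j]_n$ be the $j$th fundamental weight of $A_n$, so that
$$
[i]_n\cdot[j]_n=-\,i(n+1-j)/(n+1)\qquad(i\le j).
$$
Let $w\in E_6^\vee$ have square $-4/3$. Each row of Table~\ref{tab} gives a Dynkin type $R$ of rank $20$. Let $N$ be the sum of $\Z h=\gen d$ and the root lattice of $R$, enlarged by the vector $u$ where one is listed. In both such rows $u^2=-2$, the index is $4$, and $u\gamma\in\Z$.

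\begin{table}[ht]
\caption{Lattice types with $\mu=20$}\label{tab}
$$
\begin{array}{cc|l|l|c|l|c}
d&p&R&u&m&\gamma&\gamma^2\\ \hline
2&3&A_{18}+A_2&&38&h/2+[7]_{18}&-149/38\\
2&5&2E_8+A_4&&2&h/2&1/2\\
2&7&E_8+E_6+A_6&&6&h/2+w&-5/6\\
2&11&E_8+A_{10}+A_2&&6&h/2+[1]_2&-1/6\\
2&13&E_8+A_{12}&&2&h/2&1/2\\
2&17&A_{16}+A_4&&10&h/2+[1]_4&-3/10\\ \hline
4&3&E_8+A_{10}+A_2&&44&h/4+[3]_{10}&-85/44\\
4&5&A_{14}+A_6&&84&h/4+[5]_{14}+[1]_6&-331/84\\
4&7&A_{11}+A_6+A_3&h/4+[3]_{11}&12&[4]_{11}+[1]_3&-41/12\\
4&11&A_{10}+A_7+A_3&h/4+[2]_7+[1]_3&8&-h/4+[1]_7&-5/8\\
4&13&A_{12}+A_6+A_2&&84&h/4+[2]_6+[1]_2&-155/84\\
4&19&A_{18}+A_2&&12&h/4+[1]_2&-5/12
\end{array}
$$
\end{table}

In every row $|\disc N|=pm$ with $p\nmid m$, and $\gamma^2\equiv p/m \bmod2\Z$. So~\eqref{eq:gamma} holds. Lemma~\ref{lem:glue}, with $K=\Z g$ and $g^2=-pm$, gives a normal $K3$ surface of degree $d$ in characteristic $p$ whose total Milnor number is at least $20$.

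We verify~\eqref{eq:SD}. A vector violating it has the form $e=h/2+x+kg/m$, where $k\in\Z$ and $x$ lies in the dual of the root lattice of $R$. The equation $e^2=0$ reads
$$
pk^2/m=d/4-|x^2| .
$$
If $k=0$, then $e\in N$. This is impossible in the rows without $u$. In the other two rows it forces $x\equiv2u-h/2$ modulo the root lattice, so that $|x^2|\ge3$, which is again impossible.

Let $k\ne0$. As $R$ has no component $A_1$, a non-zero $x$ has $|x^2|\ge2/3$. If moreover $|x^2|<1$, then $x$ lies in the dual of a single component $A_n$, and $|x^2|=n/(n+1)$. Hence the right-hand side is $1/2$, $1$ or $1/(n+1)$. None of these has positive $p$-adic valuation, while the left-hand side does.

So all these surfaces come from simple sextics or quartics. Together with Section~\ref{sec:large} and Propositions~\ref{prop:19} and~\ref{prop:17}, this proves Theorem~\ref{thm:Yang}. \qed

\end{document}
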